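\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\du{\delta\!u}
\def\dX{\delta\!X}
\def\dG{\delta\!G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Euler-Navier-Stokes with singular densities]{The pressureless Euler-Navier-Stokes system with singular densities}
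\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular the density may be in the small data theory of the pressureless Euler-Navier-Stokes system in $\R^3$. Global existence and uniqueness hold for every nonnegative measure $\rho_0$ whose potential $\int_{|x-y|<1}|x-y|^{-2}d\rho_0(y)$ is bounded. Conversely, every measure with unbounded potential dominates a density for which there is no local solution, for some arbitrarily small smooth velocities. In particular, $L^p$ is an admissible class of densities if and only if $p>3$. Our smallness condition is explicit, and a blow-up example shows that it involves the optimal power of $\|\rho_0\|_{L^p}$. The particle velocity may be large, and we identify exactly which small $H^{1/2}$ fluid velocities are allowed.
\end{abstract}

\maketitle

We study the Cauchy problem in $\R^3$ for the \emph{pressureless Euler-Navier-Stokes system}
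\begin{equation*}\left\{\begin{aligned}
&\rho_t+\div(\rho w)=0,\\
&w_t+w\cdot\nabla w=u-w,\\
&u_t+u\cdot\nabla u-\Delta u+\nabla P=\rho(w-u),\\
&\div u=0.
\end{aligned}\right.\tag{ENS}
\end{equation*}
It describes a cloud of particles with density $\rho\geq0$ and velocity $w$, exchanging momentum by friction with a viscous fluid of velocity $u$. It is the monokinetic case of the Vlasov-Navier-Stokes system; see \cite{BEHK,Lem2} for rigorous links between the two models.

Global solutions with a small and smooth density were constructed by Choi and Jung \cite{CJ}, Choi, Jung and Kim \cite{CJK}, and Huang, Tang and Zou \cite{HTZ}. Data in Besov spaces were treated by Zhai \emph{et al} \cite{Zhai} and by Lemari\'e \cite{Lem1,Lem2}. The closest work to ours is that of Danchin \cite{D}, who removed both the smallness and the regularity of the density. His main theorem gives a unique global solution if $\rho_0\in L^1\cap L^\infty$, $u_0\in L^{3/2}\cap H^1$ and
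$$\|u_0\|_{H^1}+\|\sqrt{\rho_0}\,w_0\|_{L^2}+\|w_0\|_{C^{0,1}}\leq c_0\bigl(\|\rho_0\|_{L^1},\|\rho_0\|_{L^\infty},\|u_0\|_{L^{3/2}}\bigr).$$
He also treats $u_0\in L^{3/2}\cap\dot B^{1/2}_{2,1}$, and asks what happens at the Fujita-Kato regularity $\dot H^{1/2}$, which he had reached for the kinetic model in \cite{DVNS}.

In all these global results on (ENS), the density is bounded. For the transport-Stokes system, where inertia is neglected, Mecherbet and Sueur \cite{MS} proved well-posedness in $L^1\cap L^p$ with $p\geq3$. Our purpose is to find the largest class of densities for which Danchin's theorem holds, and to find how the threshold depends on the size of the density.

\medbreak
By \emph{data} we mean a nonnegative Radon measure $\rho_0$, a bounded Lipschitz field $w_0\in L^2(\rho_0)$ and a divergence-free field $u_0\in L^2$. A \emph{solution} on $[0,T]$ is a triplet such that
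\begin{gather*}
w\in C([0,T]\times\R^3)\cap L^\infty(0,T;C^{0,1}),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1\cap C_b),\\
\rho(t)=(X_t)_\#\rho_0,\quad\hbox{where $X_t$ is the flow of $w$,}
\end{gather*}
and such that the equations for $w$ and $u$, with their initial conditions, hold in the sense of distributions. As in \cite{D}, the equation for $w$ is imposed on the whole space. The energy balance reads
\begin{equation}\label{eq:energy}
E(t)+\int_0^tD\,ds=E(0)\with
\begin{cases}E:=\frac12\|w\|_{L^2(\rho)}^2+\frac12\|u\|_{L^2}^2,\\[.5ex]
D:=\|w-u\|_{L^2(\rho)}^2+\|\nabla u\|_{L^2}^2.\end{cases}
\end{equation}
The size of densities and fluid velocities will be measured by
$$\cK_r(\mu):=\sup_{x\in\R^3}\int_{|x-y|<r}\frac{d\mu(y)}{|x-y|^2}\andf
\|u_0\|_*:=\|u_0\|_{\dot H^{1/2}}+\|\nabla(1-\Delta)^{-1}u_0\|_{L^\infty}.$$
Finally, we say that $w_0$ is \emph{$L$-admissible} if $\|w_0\|_{L^\infty}\leq L$ and $w_0$ is a locally uniform limit of $C^1$ fields $v$ satisfying, in operator norm,
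\begin{equation}\label{eq:adm}
|\nabla v(x)|\leq L\andf|(I+s\nabla v(x))^{-1}|\leq L\quad\hbox{for all } x\in\R^3,\ s\in[0,1].
\end{equation}
Any bounded field with $\|\nabla w_0\|_{L^\infty}<1$ is $L$-admissible for some $L$. The condition says that the flow $y+(1-e^{-t})w_0(y)$, which corresponds to $\rho_0=0$ and $u_0=0$, does not degenerate.

\begin{theorem}\label{thm:main}
For every $L\geq1$ there exists $c_0>0$, depending only on $L$, with the following property. Consider data such that $\cK_1(\rho_0)<\infty$ and $w_0$ is $L$-admissible. Take any $\ell\in(0,1]$ with $\ell\,\cK_\ell(\rho_0)\leq1$, and set $\Lambda:=\log(e+\|w_0\|_{L^\infty}/\ell)$. If
\begin{equation}\label{eq:small}
\eps:=\bigl(\ell^{-3}\Lambda E(0)\bigr)^{1/2}+\cK_\ell(|w_0|\rho_0)+\|u_0\|_*\leq c_0,
\end{equation}
then {\rm(ENS)} has a unique global solution. It satisfies \eqref{eq:energy} and the following properties:
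\begin{itemize}
\item $X_t$ and $X_t^{-1}$ are Lipschitz with a constant depending only on $L$, so that $\cK_\ell(\rho(t))\leq C_L\cK_\ell(\rho_0)$, and $\|\rho(t)\|_{L^p}\leq C_L\|\rho_0\|_{L^p}$ if $\rho_0\in L^p$;
\item $w\in L^\infty(\R_+;C^{0,1})$ and $(w,u)\in L^2(\R_+;L^\infty)$;
\item $\nabla w$ and $\nabla(u-e^{t\Delta}u_0)$ belong to $L^1(\R_+;L^\infty)$;
\item $D(t)\leq Ct^{-1}$ for $t\geq1$.
\end{itemize}
If moreover the mass is finite and $\|e^{t\Delta}u_0\|_{L^2}^2=O(t^{-\sigma})$ for some $\sigma\in(0,3/2]$, then
\begin{equation}\label{eq:decay}
E(t)\leq Ct^{-\sigma}\andf D(t)\leq Ct^{-1-\sigma}\quad\hbox{for }t\geq1.
\end{equation}
\end{theorem}

\begin{remark}
The condition $\cK_1(\rho_0)<\infty$ holds in the Lorentz space $L^{3,1}$ and in $L^p_{uloc}$ for $p>3$. It also holds for all measures such that $\rho_0(B(x,r))\leq Cr^{2+\alpha}$ for $r\leq1$, with $\alpha>0$. Thus $\rho_0$ may have infinite mass, or be carried by a set of zero volume.

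Since $\|u_0\|_*\lesssim\|u_0\|_{\dot B^{1/2}_{2,1}}\lesssim\|u_0\|_{H^1}$, both classes of data of \cite{D} are covered, without the assumptions $\rho_0\in L^1$ and $u_0\in L^{3/2}$. The decay rates of \cite{D} are the cases $\sigma=1/2$ and $\sigma=3/2$ of \eqref{eq:decay}.
\end{remark}

The next result shows that the conditions on $\rho_0$ and $u_0$ are the right ones.

\begin{theorem}\label{thm:nec}
{\rm(i)} Let $\mu$ be a nonnegative Radon measure with $\cK_1(\mu)=\infty$. There exist a finite measure $0\leq\rho_0\leq\mu$ and a unit vector $n$ such that, for all $a,V,T>0$, System {\rm(ENS)} has no solution on $[0,T]$ with data $(a\rho_0,Vn,0)$.

{\rm(ii)} Consider data such that $\cK_1(\rho_0)<\infty$ and $\|u_0\|_{\dot H^{1/2}}$ is smaller than an absolute constant. If there is a solution on some interval $[0,T]$, then $\|u_0\|_*<\infty$.
\end{theorem}

Hence \emph{all densities $\rho_0\leq\mu$ give rise to a solution for all small enough velocities if and only if $\cK_1(\mu)<\infty$}. Taking $\mu=1_{|x|<1/2}\,|x|^{-1}|\log|x||^{-1}$ shows that existence fails in $L^1\cap L^{3,q}$ for every $q>1$, and in particular in $L^1\cap L^3$. As for the Fujita-Kato question, a small $u_0\in H^{1/2}$ requires exactly one compatibility condition: the $H^{5/2}$ field $(1-\Delta)^{-1}u_0$ must be Lipschitz.

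For densities in $L^p$, Condition \eqref{eq:small} takes a simple form, which is optimal.

\begin{theorem}\label{thm:Lp}
Let $p\in(3,\infty]$ and $R\geq1$.

{\rm(i)} There exists $c=c(p,L)>0$ such that the conclusions of Theorem \ref{thm:main} hold whenever $\|\rho_0\|_{L^p}\leq R$, $w_0$ is $L$-admissible with $\|w_0\|_{L^\infty}\leq V$, and
\begin{equation}\label{eq:smallLp}
\Bigl(R^{\frac{3p}{2p-3}}+R^{\frac{2p}{p-3}}V^{\frac{p+3}{p-3}}\Bigr)E(0)+\|u_0\|_*\leq c.
\end{equation}

{\rm(ii)} There exists $C=C(p)$ such that, if $CR^{-\frac p{2p-3}}\leq V\leq1$, one can find $\rho_0,w_0\in C_c^\infty$ with
$$\|\rho_0\|_{L^p}=R,\qquad\|w_0\|_{L^\infty}=V,\qquad\|\nabla w_0\|_{L^\infty}\leq V/2,$$
such that, for $u_0=0$, the left-hand side of \eqref{eq:smallLp} is at most $C$ and there is no solution on $[0,2]$.
\end{theorem}

For instance, if $\rho_0$ is bounded and $w_0$ is of order one, the condition on the energy is $(1+\|\rho_0\|_{L^\infty})^2E(0)\ll1$, and the exponent $2$ cannot be lowered.

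\begin{remark}
We do not claim that \eqref{eq:smallLp} is optimal when $V\ll R^{-p/(2p-3)}$. Nor does Theorem \ref{thm:nec} exclude that a particular measure with unbounded potential gives rise to a solution, thanks to cancellations.
\end{remark}

Let us explain the proof of Theorem \ref{thm:main}. The quantity $\cK_\ell(|w-u|\rho)$ bounds the gradient of the flow created by nearby particles, and $\cK_\ell$ is stable under bi-Lipschitz maps. On time windows of length $\theta^2\ell^2$ with $\theta$ small, nearby particles are therefore a perturbation, while distant ones are controlled by the dissipation. This keeps $X_t$ close to the free flow until $w$ has become small. For later times, we need $\nabla w\in L^1(\R_+;L^\infty)$, as a bound on the Jacobian is not enough for a singular measure. Like \cite{D}, we use three levels of energy estimates with time weights. However, the Eulerian time derivative of $\rho$ is too singular here, so we use the material derivative along $w$, in the spirit of Hoff \cite{Hoff}.

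Section \ref{s:apriori} contains the a priori estimates. Theorems \ref{thm:main} and \ref{thm:Lp}(i) are proved in Section \ref{s:proof}, and the negative results in Section \ref{s:opt}.

\section{A priori estimates}\label{s:apriori}

We denote by $\cP$ the Leray projector, and set $\cQ:=I-\cP$ and $(\nabla w)_{ij}:=\partial_jw_i$. Primes are time derivatives. With $J:=\nabla_yX$, the equation for $w$ reads
\begin{equation}\label{eq:ODE}
X''+X'=u(t,X),\quad\hbox{whence}\quad J''+J'=\nabla u(t,X)J\andf\nabla w(t,X)=J'J^{-1}.
\end{equation}
We also set $g:=w-u$ and $G(t,y):=g(t,X_t(y))$.

\subsubsection*{Step 1: Potential estimates}

A ball of radius $r$ has $\mu$-mass at most $r^2\cK_r(\mu)$. By covering, $\mu(B(x,s))\leq Cs^3r^{-1}\cK_r(\mu)$ for $s\geq r$. Summing over dyadic shells gives, for $s\geq r$ and $a>3$,
\begin{equation}\label{eq:K}
\cK_s(\mu)\leq C\frac sr\,\cK_r(\mu)\andf\int_{|x-y|\geq s}\frac{d\mu(y)}{|x-y|^a}\leq C_a\frac{s^{3-a}}r\,\cK_r(\mu).
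\end{equation}
If $X$ is a homeomorphism of $\R^3$ with $M$-Lipschitz inverse, $M\geq1$, it follows that
\begin{equation}\label{eq:push}
\cK_r(X_\#\mu)\leq M^2\cK_{Mr}(\mu)\leq CM^3\cK_r(\mu).
\end{equation}
Any continuous $\phi\in H^1$ satisfies $|\phi(x)|\leq C\int_{B(x,1)}(|x-y|^{-2}|\nabla\phi|+|\phi|)\,dy$. By the Cauchy-Schwarz inequality, Fubini's theorem and the embedding $\dot H^1\hookrightarrow L^6$, we get
\begin{equation}\label{eq:trace}
\|\phi\|_{L^2(\mu)}^2\leq C\cK_1(\mu)\|\phi\|_{H^1}^2\andf
\|\phi\|_{L^2(\mu)}^2\leq C\bigl(\cK_1(\mu)+\mu(\R^3)\bigr)\|\nabla\phi\|_{L^2}^2.
\end{equation}

Let $\cO(t,\cdot)$ be the kernel of $e^{t\Delta}\cP$. Recall (see \cite[Chap. 11]{LR} for the bound) that
\begin{equation}\label{eq:oseen}
|\nabla^k\cO(t,x)|\leq\frac{C_k}{(\sqrt t+|x|)^{3+k}}\andf
\int_0^\infty\cO(t,x)\,dt=\cU(x):=\frac1{8\pi}\Bigl(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\Bigr).
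\end{equation}
Duhamel's formula reads $u=e^{t\Delta}u_0+\Phi+\cB(u\otimes u)$, where
$$\Phi(t,x):=\int_0^t\!\!\int\cO(t-s,x-X_s(y))\,G(s,y)\,d\rho_0(y)\,ds,\qquad
\cB f(t):=-\int_0^te^{(t-s)\Delta}\cP\div f\,ds.$$

\begin{lemma}\label{lem:drag}
Let $t\leq\ell^2\leq1$. Assume that $|w|\leq M$ on $[0,t]\times\R^3$ and that $X_t^{-1}$ is $M$-Lipschitz. Then, for $k\in\{0,1\}$ and $r:=|x-X_t(y)|$,
\begin{equation}\label{eq:ker}
\int_0^t\frac{\sqrt{t/s}\;ds}{(\sqrt{t-s}+|x-X_s(y)|)^{3+k}}\leq C_M\min\bigl(r^{-1-k},tr^{-3-k}\bigr).
\end{equation}
If moreover $|G(s,y)|\leq\sqrt{t/s}\,\gamma(y)$ for $s\in(0,t)$, then
\begin{align*}
\|\nabla\Phi(t)\|_{L^\infty}&\leq C_M\cK_\ell(\gamma\rho_0),\\
\|\Phi(t)\|_{L^\infty}&\leq C_M\Bigl(\sqrt t\,\cK_\ell(\gamma\rho_0)+\ell^{-2}\cK_\ell(\rho_0)^{1/2}\int_0^t\|G\|_{L^2(\rho_0)}\,ds\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Since $|X_t(y)-X_s(y)|\leq M\sqrt{t-s}$, we may replace $|x-X_s(y)|$ by $r$ in all the kernel bounds. Then \eqref{eq:ker} follows by splitting the integral at $t/2$. The bound on $\nabla\Phi$ follows from \eqref{eq:ker}, \eqref{eq:K} and \eqref{eq:push}, using $r^{-2}$ if $r<\ell$ and $\ell^2r^{-4}$ if $r\geq\ell$. For $\Phi$, we use $\min(r^{-1},tr^{-3})\leq\sqrt t\,r^{-2}$ if $r<\ell$. If $r\geq\ell$, we bound the kernel by $C_Mr^{-3}$, then apply the Cauchy-Schwarz inequality and \eqref{eq:K} with $a=6$.
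\end{proof}

The proof does not use $X_0={\rm Id}$, so the time origin may be shifted.

\subsubsection*{Step 2: The Navier-Stokes flow of $u_0$}

For $u_0\in H^{1/2}$ small in $\dot H^{1/2}$, let $\bar u\in L^\infty(\R_+;L^2)$ be the solution of the unforced Navier-Stokes equations given by \cite{FK}. We have
\begin{gather}
\label{eq:ubar1}\|\nabla^k\bar u(t)\|_{L^\infty}\leq C\|u_0\|_{\dot H^{1/2}}\,t^{-(k+1)/2},\qquad k=0,1,2,\\
\label{eq:ubar2}\|\bar u\|_{L^2(\R_+;L^\infty)}+\|\nabla(\bar u-e^{t\Delta}u_0)\|_{L^1(\R_+;L^\infty)}\leq C\|u_0\|_{\dot H^{1/2}}.
\end{gather}
The first line is the classical smoothing of small mild solutions \cite{Kato,GPS}. The second reflects the better regularity of the fluctuation (cf. \cite{CP}), and we recall the argument. Consider the Chemin-Lerner norms (see \cite[Chap. 2]{BCD})
$$a_j(v):=2^{j/2}\|\dot\Delta_jv\|_{L^\infty(\R_+;L^2)}+2^{5j/2}\|\dot\Delta_jv\|_{L^1(\R_+;L^2)}.$$
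For $j\leq k$, Bernstein's inequalities bound $\div(\dot\Delta_jv\otimes\dot\Delta_k\wt v)$ in $L^1(\R_+;\dot B^{1/2}_{2,1})$ by $C2^{j-k}a_j(v)a_k(\wt v)$. Hence $\|a(\cB(v\otimes\wt v))\|_{\ell^1}\leq C\|a(v)\|_{\ell^2}\|a(\wt v)\|_{\ell^2}$, and the Picard scheme gives $\|a(\bar u-e^{t\Delta}u_0)\|_{\ell^1}\leq C\|u_0\|_{\dot H^{1/2}}^2$. Together with $\dot H^{1/2}\hookrightarrow\dot B^{-1}_{\infty,2}$, this yields \eqref{eq:ubar2}.

The gradient of the heat flow itself need not be in $L^1(0,1;L^\infty)$. We use instead the identity
\begin{equation}\label{eq:H}
H_t:=\int_0^te^{s\Delta}u_0\,ds=\psi-e^{t\Delta}\psi+\int_0^te^{s\Delta}\psi\,ds\with\psi:=(1-\Delta)^{-1}u_0,
\end{equation}
which gives $\|\nabla H_t\|_{L^\infty}\leq3\|u_0\|_*$ for $t\leq1$.

\subsubsection*{Step 3: Bounds on short time windows}

Until the end of the section, we consider a solution in $C([0,T];H^k)$ for all $k$. Its data satisfy the hypotheses of Theorem \ref{thm:main}, and $w_0$ itself satisfies \eqref{eq:adm}. Unless otherwise stated, constants depend only on $L$. By \eqref{eq:ODE},
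\begin{equation}\label{eq:b}
|w(t,X_t(y))|\leq e^{-t}|w_0(y)|+b(t)\with b(t):=\int_0^te^{s-t}\|u(s)\|_{L^\infty}\,ds.
\end{equation}
We assume that
\begin{equation}\label{eq:boot}
\|J^{-1}(t)\|_{L^\infty}\leq4L\andf b(t)\leq\ell\quad\hbox{on }[0,T],
\end{equation}
and we shall prove that both inequalities are then strict if $\eps$ is small. By continuity, this will justify \eqref{eq:boot}.

Let $\tau:=\theta^2\ell^2$, where $\theta\in(0,1/2)$ is fixed below. Until then, constants do not depend on $\theta$. Set $d(t):=\bigl(\tau^{-1}\int_{(t-\tau)_+}^tD\,ds\bigr)^{1/2}$. By \eqref{eq:energy},
\begin{equation}\label{eq:d}
\|d\|_{L^2(0,T)}+\sqrt\tau\,\|d\|_{L^\infty(0,T)}\leq2\ell^{3/2}\Lambda^{-1/2}\eps.
\end{equation}
Fix $t\in(0,T]$, and distinguish two cases:
\begin{itemize}
\item if $t\leq\tau$, set $t_0:=0$, $U:=\bar u$ and $\eta:=C\eps$, with $C$ as in \eqref{eq:ubar1};
\item if $t>\tau$, pick $t_0\in[t-\tau,t-\tau/2]$ with $D(t_0)\leq2d(t)^2$, and set $U:=0$ and $\eta:=0$.
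\end{itemize}
In both cases $v:=u-U$ satisfies $\|\nabla v(t_0)\|_{L^2}\leq\sqrt2\,d(t)$. We estimate
$$Y:=\sup_{0<s\leq t-t_0}\bigl(s^{1/4}\|v(t_0+s)\|_{L^\infty}+s^{3/4}\|\nabla v(t_0+s)\|_{L^\infty}\bigr)$$
by Duhamel's formula from time $t_0$.

The heat flow of $v(t_0)$ contributes at most $Cd(t)$. The tensor $f:=U\otimes v+v\otimes U+v\otimes v$ satisfies
$$s^{3/4}\|f(t_0+s)\|_{L^\infty}+s^{5/4}\|\nabla f(t_0+s)\|_{L^\infty}\leq C(\eta+\tau^{1/4}Y)Y,$$
and its contribution to $Y$ has the same bound. (For the gradient, put the derivative on the kernel in the first half of the time integral, and on $f$ in the second half.) Finally, \eqref{eq:b} gives
$$|G(t_0+s,y)|\leq e^{-t_0}|w_0(y)|+b(t_0)+3\bigl(\eta s^{-1/2}+Ys^{-1/4}\bigr).$$
Lemma \ref{lem:drag} applies at time $t_0+s$ with $\gamma$ equal to this right-hand side. Since $\cK_\ell(\rho_0)\leq\ell^{-1}$ and $\|G\|_{L^2(\rho_0)}^2\leq D$, we obtain
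$$Y\leq CY_0+C(\theta+\eta+\tau^{1/4}Y)Y\with
Y_0:=d(t)+\tau^{3/4}\Bigl(\eps e^{-t_0}+\frac{b(t_0)}\ell\Bigr)+\tau^{-1/4}\eta.$$
The same inequality holds for the supremum over any shorter window starting at $t_0$. This supremum depends continuously on the length of the window, and tends to $0$ with it. By \eqref{eq:boot} and \eqref{eq:d}, we have $\tau^{1/4}Y_0\leq C(\theta^2+\theta^{-1/2}\eps)$. Hence $Y\leq CY_0$, provided $\theta$ and then $\eps$ are small.

If $t>\tau$, since $b(t_0)\leq e\,b(t)$, this means that
\begin{equation}\label{eq:window}
(\theta\ell)^{-1}\|u(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\leq C\bigl(\tau^{-3/4}d(t)+\eps e^{-t}+b(t)/\ell\bigr).
\end{equation}
We now fix $\theta$ so that, in addition, $C\theta\leq1/2$. As $b'+b=\|u\|_{L^\infty}$, we get
\begin{equation}\label{eq:bprime}
b'+b/2\leq C\ell\bigl(\ell^{-3/2}d+\eps e^{-t}\bigr)\quad\hbox{for }t>\tau.
\end{equation}
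If $t\leq\tau$, we have $Y\leq C\tau^{-1/4}\eps$, and thus
\begin{equation}\label{eq:layer}
\frac{b(t)}\ell+\sqrt t\,\|u(t)\|_{L^\infty}+t\|\nabla u(t)\|_{L^\infty}+\|u\|_{L^2(0,t;L^\infty)}+\|\nabla(u-\bar u)\|_{L^1(0,t;L^\infty)}\leq C\eps.
\end{equation}
Set $m:=\ell^{-1}\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}$. Integrating \eqref{eq:bprime} and using \eqref{eq:d} and \eqref{eq:window}, we conclude that for $\tau\leq t\leq T$,
\begin{equation}\label{eq:m}
\frac{b(t)}\ell+\ell\|m\|_{L^\infty(\tau,t)}+\|m\|_{L^2(\tau,t)}\leq C\eps\andf\|m\|_{L^1(\tau,t)}\leq C\eps\bigl(1+\sqrt{t/\Lambda}\bigr).
\end{equation}
In particular, the second inequality of \eqref{eq:boot} is strict.

\subsubsection*{Step 4: The flow until the particles have slowed down}

Let $\delta\in(0,1/5)$ be a parameter, to be fixed in Step 6 in terms of $L$. Define $A$ by $(1+2L^2)e^{-A}=\delta/2$, and set $T_1:=\Lambda+A+2$. We compare $J$ with $J_0:=I+(1-e^{-t})\nabla w_0$ for $t\leq\min(T,T_1)$. By \eqref{eq:ODE},
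\begin{equation}\label{eq:J}
(\partial_t+1)(J-J_0)=\int_0^t\nabla u(s,X_s)J\,ds.
\end{equation}
For $t\leq\tau$, let $B(t,y):=\int_0^t\nabla\bar u(s,X_s(y))\,ds$. As $|X_s(y)-y|\leq Cs$, Step 2 gives
$$|B(t,y)|\leq\Bigl|\int_0^t\nabla\bar u(s,y)\,ds\Bigr|+C\eps\int_0^ts^{-3/2}s\,ds\leq C\eps.$$
In \eqref{eq:J}, the contribution of $\bar u$ on $[0,\min(t,\tau)]$ is $\int B'J\,ds$, which we integrate by parts. The rest is bounded by \eqref{eq:layer} and \eqref{eq:m}. Since $T_1/\Lambda\leq A+3$, the right-hand side of \eqref{eq:J} is at most $C_\delta\eps$ as long as $|J-J_0|+|J'-J_0'|\leq1/(2L)$. By continuity, for small $\eps$ and $t\leq\min(T,T_1)$,
\begin{equation}\label{eq:Jbound}
|J-J_0|+|J'-J_0'|\leq C_\delta\eps,\qquad|J^{-1}|\leq2L,\qquad|\nabla w|\leq2L(Le^{-t}+C_\delta\eps).
\end{equation}
This closes the bootstrap if $T\leq T_1$, so assume that $T>T_1$. For small $\eps$, \eqref{eq:b}, \eqref{eq:m} and \eqref{eq:Jbound} give $\ell^{-1}\|w\|_{L^\infty}+\|\nabla w\|_{L^\infty}\leq\delta$ at time $T_1-2$.

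Next, $(\partial_t+w\cdot\nabla)\nabla w+\nabla w+(\nabla w)^2=\nabla u$. As long as $\|\nabla w\|_{L^\infty}\leq1/2$, we thus have for $t\geq t_1\geq T_1-2$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:wu}
\|\nabla^kw(t)\|_{L^\infty}\leq e^{\frac{t_1-t}2}\|\nabla^kw(t_1)\|_{L^\infty}+\int_{t_1}^te^{\frac{s-t}2}\|\nabla^ku\|_{L^\infty}\,ds.
\end{equation}
The $L^2$ bound on $m$ then yields
\begin{equation}\label{eq:wsmall}
\ell^{-1}\|w\|_{L^\infty}+\|\nabla w\|_{L^\infty}\leq2\delta\quad\hbox{on }[T_1-2,T].
\end{equation}

\subsubsection*{Step 5: Higher order energy inequalities}

In this step and the next one, we replace $(\rho,w,u)$ by $(\ell^2\rho,\ell^{-1}w,\ell^{-1}u)(t,\ell x)$. The only change in (ENS) is that $u_t+u\cdot\nabla u$ is multiplied by $\nu:=\ell^2\leq1$. The dissipation is multiplied by $\ell^{-3}$. By \eqref{eq:boot} and \eqref{eq:push}, we now have
$$\cK_1(\rho(t))\leq C\andf\int_0^TD\,dt\leq\eps^2.$$
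Let $\dot f:=f_t+w\cdot\nabla f$, $z:=\cP\dot u$ and $q:=\cQ\dot u=\cQ(w\cdot\nabla u)$. The equations become
\begin{equation}\label{eq:z}
\nu z-\nu g\cdot\nabla u-\Delta u+\nabla\Pi=\rho g\andf z=-g-\dot g-q,
\end{equation}
where $\nabla\Pi=\cQ(\rho g+\nu g\cdot\nabla u)$. We set
\begin{gather*}
D_1:=\nu\|z\|_{L^2}^2+\|g\|_{L^2(\rho)}^2,\qquad D_2:=\|\nabla z\|_{L^2}^2+\|\dot g\|_{L^2(\rho)}^2,\\
S:=\|\nabla u\|_{L^\infty}+\|\nabla w\|_{L^\infty},\qquad N:=S+\|u\|_{L^\infty}+\|w\|_{L^\infty}.
\end{gather*}
If $\div\phi=0$, then $\div(w\cdot\nabla\phi)={\rm tr}(\nabla w\nabla\phi)$. Hence, by \eqref{eq:trace},
\begin{equation}\label{eq:Q}
\|\cQ(w\cdot\nabla\phi)\|_{H^1}+\|\cQ(w\cdot\nabla\phi)\|_{L^2(\rho)}\leq C\|w\|_{C^{0,1}}\|\nabla\phi\|_{L^2}.
\end{equation}

Take the scalar product of the first equation of \eqref{eq:z} with $z$. We have
\begin{align*}
\int\nabla u:\nabla z\,dx&=\int\nabla u:\nabla\dot u\,dx=\frac12\frac d{dt}\|\nabla u\|_{L^2}^2+O(SD),\\
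\int\rho g\cdot z\,dx&=-\|g\|_{L^2(\rho)}^2-\frac12\frac d{dt}\|g\|_{L^2(\rho)}^2-\int\rho g\cdot q\,dx.
\end{align*}
The last integral and $\nu\int(g\cdot\nabla u)\cdot z\,dx$ are $O(N\sqrt{DD_1})$. Therefore
\begin{equation}\label{eq:first}
D'+D_1\leq C(S+N^2)D\quad\hbox{on }[0,T].
\end{equation}

Now let $t\geq T_1-2$, so that $\|w\|_{C^{0,1}}\leq1$. We apply $\cT f:=\dot f+f\div w$ to the first equation of \eqref{eq:z}, and again take the scalar product with $z$. There are five terms. First,
$$\nu\int\cT z\cdot z\,dx=\frac\nu2\frac d{dt}\|z\|_{L^2}^2+O(SD_1).$$
Second, we have
$$\cT(g\cdot\nabla u)=-(g+z+q)\cdot\nabla u+g\cdot\nabla(z+q)-(g\cdot\nabla w)\cdot\nabla u+(\div w)\,g\cdot\nabla u,$$
so that \eqref{eq:Q} gives
$$\nu\Bigl|\int\cT(g\cdot\nabla u)\cdot z\,dx\Bigr|\leq C\bigl(N\sqrt{DD_1}+SD_1+N\sqrt{D_1D_2}\bigr).$$
Third, integrating by parts,
$$-\int\cT\Delta u\cdot z\,dx=\int\nabla\dot u:\nabla z\,dx+O(S\sqrt{DD_2})=\|\nabla z\|_{L^2}^2+O(S\sqrt{DD_2}).$$
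Fourth, by \eqref{eq:Q} with $\phi=z$,
$$\int\cT\nabla\Pi\cdot z\,dx=-\int(\rho g+\nu g\cdot\nabla u)\cdot\cQ(w\cdot\nabla z)\,dx=O(N\sqrt{DD_2}).$$
Finally, the mass equation gives $\cT(\rho g)=\rho\dot g$, and
$$\int\rho\dot g\cdot z\,dx=-\frac12\frac d{dt}\|g\|_{L^2(\rho)}^2-\|\dot g\|_{L^2(\rho)}^2+O(N\sqrt{DD_2}).$$
Young's inequality now yields
\begin{equation}\label{eq:second}
D_1'+D_2\leq C(S+N^2)D_1+CN^2D+CN\sqrt{DD_1}\quad\hbox{on }[T_1-2,T].
\end{equation}

\subsubsection*{Step 6: The Lipschitz bound for large times}

There is a time in $[T_1-2,T_1-1]$ at which $D\leq\eps^2$. By \eqref{eq:m}, \eqref{eq:wsmall} and \eqref{eq:first}, there is then a time $t_*\in[T_1-1,T_1]$ at which $D+D_1\leq C\eps^2$. In this step we take $t_*$ as the time origin, and still denote by $T$ the final time. Constants do not depend on $\delta$. We write
$$\jt:=1+t\andf[f]_a:=\Bigl(\int_0^T\jt^af(t)^2\,dt\Bigr)^{1/2}.$$
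Convolution with $e^{-t/2}1_{t>0}$ is bounded for these norms. By a second continuity argument, we may assume that
\begin{equation}\label{eq:boot2}
[S]_{25/24}\leq1/10,\quad\hbox{whence}\quad\int_0^TS\,dt\leq1/2,
\end{equation}
provided we improve the first bound. The Gagliardo-Nirenberg inequality gives $\|u\|_{L^\infty}\leq C(DS)^{1/3}$. Thus
$$\int_0^T\jt^{1/3}\|u\|_{L^\infty}^2dt\leq C\Bigl(\int_0^TD\,dt\Bigr)^{2/3}[S]_1^{2/3},$$
and \eqref{eq:wu} shows that $[N]_{1/3}\leq C$. Multiplying \eqref{eq:first} by $\jt$ and applying Gronwall's lemma, we get
\begin{equation}\label{eq:w1}
\sup_t\,\jt D+\int_0^T\jt D_1\,dt\leq C\eps^2.
\end{equation}
It follows that
$$\int_0^T\jt^{7/6}\bigl(N^2D+N\sqrt{DD_1}\bigr)dt\leq C\eps^2[N]_{1/6}^2+C\eps[N]_{1/3}[\sqrt{D_1}]_1\leq C\eps^2.$$
Multiplying \eqref{eq:second} by $\jt^{7/6}$, and using $\|\dot u\|_{L^6}^2\leq C(D_2+N^2D)$, we deduce that
\begin{equation}\label{eq:w2}
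\int_0^T\jt^{7/6}\bigl(D_2+\|\dot u\|_{L^6}^2\bigr)dt\leq C\eps^2.
\end{equation}

We now view \eqref{eq:z} as a stationary Stokes system. Since $|\nabla\cU(x)|\leq C|x|^{-2}$,
$$|\nabla u(t,x)|\leq C\int\frac{\nu|z|+|g||\nabla u|+\rho|g|}{|x-y|^2}\,dy.$$
Let $I_1,I_2,I_3$ be the suprema in $x$ of the three corresponding integrals, and let $\kappa>0$ be small. Splitting the first integral at an optimal radius gives
$$I_1\leq C\nu\|z\|_{L^2}^{1/2}\|z\|_{L^6}^{1/2}\leq C(D_1D_2)^{1/4},\quad\hbox{so that}\quad[I_1]_{13/12}\leq C\eps.$$
Likewise,
$$I_2\leq C\bigl(\|w\|_{L^\infty}+(DS)^{1/3}\bigr)(DS)^{1/3}\leq\kappa S+C_\kappa\bigl(N\sqrt D+D^2\bigr),$$
and $[N\sqrt D+D^2]_{4/3}\leq C\eps$ by \eqref{eq:w1}.

For $I_3$, we split at the radius $r:=\jt^{1/24}$. By \eqref{eq:K} and the Cauchy-Schwarz inequality,
$$I_3\leq Cr\|g\|_{L^\infty}+Cr^{-1/2}\sqrt{D_1}.$$
Integrate $\dot g+g=-\dot u$ along the flow, whose Jacobian is bounded above and below by \eqref{eq:boot2}. Since $\|u(0)\|_{L^6}\leq C\eps$, we find that $g=g_1+g_2$ with
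$$\|g_1\|_{L^\infty}\leq2\delta e^{-t}\andf\|g_2\|_{L^6}\leq Ch,\qquad h(t):=\eps e^{-t}+\int_0^te^{s-t}\|\dot u\|_{L^6}\,ds.$$
Comparing $g$ with its averages on balls of radius $\kappa/r$, we obtain
$$r\|g\|_{L^\infty}\leq\kappa S+2\delta re^{-t}+C_\kappa r^{3/2}h.$$
By the choice of $r$, \eqref{eq:w1} and \eqref{eq:w2},
$$[r^{-1/2}\sqrt{D_1}]_{25/24}=[\sqrt{D_1}]_1\leq C\eps\andf[r^{3/2}h]_{25/24}=[h]_{7/6}\leq C\eps.$$
Collecting these bounds, and using \eqref{eq:wu} for $\nabla w$, we get
$$[S]_{25/24}\leq C\kappa[S]_{25/24}+C\delta+C_\kappa\eps.$$
Choosing successively $\kappa$, $\delta$ and $c_0$ small improves \eqref{eq:boot2}. Then $|J^{-1}|\leq2Le^{1/2}<4L$, which also closes \eqref{eq:boot}.

We return to the original variables. Note that $\|\nabla e^{t\Delta}u_0\|_{L^\infty}\leq Ct^{-5/4}\|u_0\|_{L^2}$. We have proved that $|J|+|J^{-1}|\leq C_L$ and that, independently of $T$,
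\begin{multline}\label{eq:final}
\sup_{t\leq T}\Bigl(\|w\|_{C^{0,1}}+\min(1,\sqrt t)\|u\|_{L^\infty}+\min(1,t)\|\nabla u\|_{L^\infty}\Bigr)\\
+\|(w,u)\|_{L^2(0,T;L^\infty)}+\|(\nabla w,\nabla(u-e^{t\Delta}u_0))\|_{L^1(0,T;L^\infty)}\leq C_{L,\ell}.
\end{multline}

\subsubsection*{Step 7: Time decay}

Constants may now depend on $\ell$. By \eqref{eq:first} and \eqref{eq:final}, we have $D(t)\leq CD(s)$ for $1/2\leq s\leq t$. Integrating over $s\in[t/2,t]$ gives
\begin{equation}\label{eq:DE}
tD(t)\leq CE(t/2)\quad\hbox{for }t\geq1.
\end{equation}
Under the extra assumptions of \eqref{eq:decay}, we use Schonbek's Fourier splitting method \cite{Sch}. Since $\|\rho g\|_{L^1}+\|u\cdot\nabla u\|_{L^1}\leq C\sqrt D$, the Fourier transform of $u(t)-e^{t\Delta}u_0$ is bounded by $C\Theta(t)$, where $\Theta(t):=\int_0^t\sqrt D\,ds$. Moreover, $\|w\|_{L^2(\rho)}^2\leq CD$ by \eqref{eq:trace}. Hence, for all $r\in(0,1]$,
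$$E\leq C_1r^{-2}D+C\jt^{-\sigma}+Cr^3\Theta^2.$$
Take $r^2=2C_1/(t+2C_1)$, and integrate the resulting inequality for $\frac d{dt}((t+2C_1)^2E)$. This gives
$$E(t)\leq C\jt^{-\sigma}+C\jt^{-3/2}\Theta(t)^2.$$
Suppose that $E\leq C\jt^{-a}$ with $a\geq0$ and $a\neq1$. As $\int_s^{2s}\sqrt D\leq\sqrt{sE(s)}$, we have $\Theta^2\leq C\jt^{(1-a)_+}$. Thus $a$ may be replaced by $\min(\sigma,a+1/2)$. Starting from $a=0$, and lowering $a$ slightly if it equals $1$, we reach $a=\sigma$ in finitely many steps. Together with \eqref{eq:DE}, this proves \eqref{eq:decay}.

\section{The proof of Theorems \ref{thm:main} and \ref{thm:Lp}(i)}\label{s:proof}

\subsection{Uniqueness}

Consider any solution on $[0,T]$ with $\cK_1(\rho_0)<\infty$. Its flow is uniformly bi-Lipschitz, and satisfies the first equation of \eqref{eq:ODE}. By \eqref{eq:push} and \eqref{eq:trace}, the functions $u(t,X_t)$, $X'$ and $G$ belong to $L^2(0,T;L^2(\rho_0))$. Hence $\rho g$ and $\div(u\otimes u)$ belong to $L^2(0,T;H^{-1})$. It follows that $u\in C([0,T];L^2)$, and that Duhamel's formula and \eqref{eq:energy} hold.

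Splitting at the distances $1$ and $R\geq e$, and using Step 1 of Section \ref{s:apriori}, we also get for any function $F$,
\begin{equation}\label{eq:log}
\int|\cO(\sigma,x-X_s(y))||F(y)|\,d\rho_0(y)\leq C\bigl(\sigma^{-1/2}+\log R\bigr)\sup|F|+CR^{-3/2}\|F\|_{L^2(\rho_0)}.
\end{equation}
The convection term will be handled by the following lemma.

\begin{lemma}\label{lem:neumann}
Let $a_1,a_2$ be small enough in $L^2(0,T;L^\infty)$, and let $v\in L^\infty(0,T;L^2)$ satisfy $v=\Psi+\cB(a_1\otimes v+v\otimes a_2)$. Then, for all $\lambda\geq0$,
$$\|e^{-\lambda t}v\|_{L^6(0,T;L^\infty)}\leq2\|e^{-\lambda t}\Psi\|_{L^6(0,T;L^\infty)}.$$
\end{lemma}

\begin{proof}
We have $\|\nabla\cO(t)\|_{L^1}\leq Ct^{-1/2}$, and convolution with $t^{-1/2}$ maps $L^{3/2}$ to $L^6$. Thus $v\mapsto\cB(a_1\otimes v+v\otimes a_2)$ has norm at most $1/2$, both on $L^6(0,T;L^2)$ and on the weighted space. The first fact shows that $v$ is the sum of the Neumann series, and the second bounds this sum.
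\end{proof}

\begin{proposition}\label{p:uniq}
Let $(\rho_i,w_i,u_i)$, $i=1,2$, be two solutions on $[0,T]$ with the same data, and $\cK_1(\rho_0)<\infty$. If $\sqrt t\,\|u_1\|_{L^\infty}+t\|\nabla u_1\|_{L^\infty}$ is bounded, then they coincide.
\end{proposition}

\begin{proof}
The hypotheses are preserved when the time origin is moved forward. So it suffices to prove equality for small times, and we may take $T\leq1$ so small that Lemma \ref{lem:neumann} applies with $(a_1,a_2)=(u_2,u_1)$. Denote the differences by $\du$, $\dX$ and $\dG$, and set $\beta(t):=\int_0^t\|\du\|_{L^\infty}ds$. By \eqref{eq:ODE},
$$\|\dX'(t)\|_{L^\infty}\leq\beta(t)+C\int_0^ts^{-1}\|\dX(s)\|_{L^\infty}\,ds.$$
Gronwall's lemma, applied to $\sup_{[0,t]}\|\dX'\|_{L^\infty}$, gives
$$|\dX'|\leq C\beta,\qquad|\dX|\leq Ct\beta,\qquad|\dG|\leq C\beta+\|\du\|_{L^\infty},\qquad|G_1||\dX|\leq C\beta.$$
We have $\du=\Phi_2-\Phi_1+\cB(u_2\otimes\du+\du\otimes u_1)$. The integrand of $\Phi_2-\Phi_1$ is
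$$\bigl(\cO(t-s,x-X_2)-\cO(t-s,x-X_1)\bigr)G_1+\cO(t-s,x-X_2)\,\dG.$$
For the first term we use \eqref{eq:ker} and the bound
$$|\cO(\sigma,x_2)-\cO(\sigma,x_1)|\leq C|x_2-x_1|\sum_{i=1,2}(\sqrt\sigma+|x_i|)^{-4}.$$
For the second one we use \eqref{eq:log}. We obtain, for all $R\geq e$,
$$\|(\Phi_2-\Phi_1)(t)\|_{L^\infty}\leq C\beta(t)+C\int_0^t\bigl((t-s)^{-1/2}+\log R\bigr)\bigl(\beta+\|\du\|_{L^\infty}\bigr)ds+CR^{-3/2}.$$
The right-hand side is in $L^6(0,T)$. By Lemma \ref{lem:neumann}, $\alpha_\lambda:=\|e^{-\lambda t}\du\|_{L^6(0,T;L^\infty)}$ is thus finite, and Young's inequality gives, for $\lambda\geq1$,
$$\alpha_\lambda\leq C_1\bigl(\lambda^{-1/2}+\lambda^{-1}\log R\bigr)\alpha_\lambda+C_1R^{-3/2}.$$
With $R=e^{\lambda/(4C_1)}$, we get $\alpha_\lambda\leq2C_1e^{-3\lambda/(8C_1)}$ for all large $\lambda$. Hence $\du$, and then $\dX$, vanish for $t<3/(8C_1)$.
\end{proof}

\subsection{The construction of the solution}

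\subsubsection*{Step 1: Approximate data}

Let $\eps_n\to0$ be such that $\eps_n\rho_0(B(0,n))\to0$. Set $u_0^n:=e^{\Delta/n}u_0$, and let $\rho_0^n$ be the mollification of $1_{B(0,n)}\rho_0$ at scale $\eps_n$. Pick a smooth field $v_n$ that satisfies $|v_n-w_0|\leq\eps_n$, and \eqref{eq:adm} with the constant $3L/2$, on $B(0,2n)$. Set $w_0^n:=\chi(\cdot/n)v_n$, where $\chi\in C_c^\infty(B(0,2);[0,1])$ equals $1$ on $B(0,1)$.

As $\nabla w_0^n=\chi(\cdot/n)\nabla v_n+O(1/n)$, the field $w_0^n$ satisfies \eqref{eq:adm} with the constant $2L$ for large $n$. Mollification does not increase $\cK_\ell$ or $\|\cdot\|_*$, and $|w_0^n(y')|\leq|w_0(y)|+C\eps_n$ if $|y-y'|\leq\eps_n$. So the approximate data satisfy the hypotheses of Section \ref{s:apriori} with $2L$, the same $\ell$, and $\eps+o(1)$ instead of $\eps$.

\subsubsection*{Step 2: Global smooth solutions}

Data that belong to all Sobolev spaces generate a maximal solution on some interval $[0,T^*)$, which belongs to all Sobolev spaces \cite[Sect. 2.2]{D}. By the usual product and commutator estimates, for $k\geq3$ the quantity $Z:=\|\rho\|_{H^{k-1}}^2+\|(w,u)\|_{H^k}^2$ satisfies
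$$Z'\leq C\bigl(1+\|\nabla w\|_{L^\infty}+\|(\rho,w,u)\|_{L^\infty}^2\bigr)Z.$$
Bounding $\rho$ and $w$ along the flow, we deduce that
\begin{equation}\label{eq:crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\bigl(\|\nabla w\|_{L^\infty}+\|u\|_{L^\infty}^2\bigr)dt=\infty.
\end{equation}
By \eqref{eq:final}, the solutions $(\rho^n,w^n,u^n)$ are therefore global. They satisfy all the bounds of Section \ref{s:apriori} uniformly in $n$.

\subsubsection*{Step 3: Compactness}

For every $T$, the sequence $(w^n_t)$ is bounded in $L^2(0,T;L^\infty)$, and $(u_t^n)$ is bounded in $L^2(0,T;H^{-1})$. By \eqref{eq:final} and Ascoli's theorem, up to a subsequence, $w^n\to w$ locally uniformly on $[0,\infty)\times\R^3$, and $u^n\to u$ locally uniformly on $(0,\infty)\times\R^3$. The flows converge locally uniformly, so $\rho^n(t)\to(X_t)_\#\rho_0$ vaguely.

The bound $|u^n|\leq C_Tt^{-1/2}$ allows us to pass to the limit in every term by dominated convergence. The estimates persist by lower semicontinuity. In particular, Proposition \ref{p:uniq} applies, and Theorem \ref{thm:main} is proved.\qed

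\subsection{Densities in Lebesgue spaces}

If $\|\rho_0\|_{L^p}\leq R$, then H\"older's inequality gives $\cK_s(\rho_0)\leq C_pRs^{1-3/p}$, with $C_p\geq1$. We may thus take $\ell:=(C_pR)^{-p/(2p-3)}$. Then
$$\ell^{-3}\Lambda\leq C\ell^{-3}\Bigl(1+(V/\ell)^{\frac{p+3}{p-3}}\Bigr)\leq C\Bigl(R^{\frac{3p}{2p-3}}+R^{\frac{2p}{p-3}}V^{\frac{p+3}{p-3}}\Bigr).$$
Next, splitting at a radius $s$ and using the Cauchy-Schwarz inequality outside the ball, we get
$$\cK_\ell(|w_0|\rho_0)\leq CVRs^{1-3/p}+C\bigl(E(0)Rs^{-1-3/p}\bigr)^{1/2}.$$
We may assume that $V>0$. Choosing $s$ such that $VRs^{1-3/p}=\kappa$, we see from \eqref{eq:smallLp} that $\cK_\ell(|w_0|\rho_0)\leq C\kappa+C_\kappa\sqrt c$. So \eqref{eq:small} holds if $\kappa$ and then $c$ are small. This proves Theorem \ref{thm:Lp}(i).\qed

\section{The optimality of the assumptions}\label{s:opt}

For a unit vector $n$, we set $\Gamma_n:=\{x:x\cdot n\geq\frac34|x|\}$. Particles located in such a cone and moving along its axis all strain the fluid at the vertex with the same sign. This is the mechanism behind our counterexamples.

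\subsection{The condition on the density}

We prove Theorem \ref{thm:nec}(i).

\subsubsection*{Step 1: The choice of $\rho_0$}

Let $W_\beta\mu(x):=\int_{|x-y|<1}|x-y|^{-\beta}d\mu(y)$. We use the classical boundedness principle of potential theory: \emph{the restriction $\mu'$ of $\mu$ to the compact set $\{W_\beta\mu\leq k\}\cap\overline B(0,k)$ has a bounded potential $W_\beta\mu'$.} Indeed, if $x'$ is a point of that set nearest to $x$, then $|x'-y|\leq2|x-y|$ for all $y$ in the set.

We claim that there is a finite measure $0\neq\rho_0\leq\mu$ with one of the following two properties.
\begin{itemize}
\item[(A)] $W_{7/4}\rho_0=\infty$, $\rho_0$-almost everywhere.
\item[(B)] $W_{7/4}\rho_0$ is bounded. Moreover, there are a unit vector $n$, points $x_k$, numbers $s_k\in(0,1]$ and measures $\mu_k\leq\rho_0$ carried by $x_k+\Gamma_n$ such that $P_k/(1+Q_k)\to\infty$, where
$$P_k:=\int\frac{|y-x_k|\,d\mu_k(y)}{(s_k+|y-x_k|)^3}\andf Q_k:=\int\frac{d(\rho_0-\mu_k)(y)}{(s_k+|y-x_k|)^2}.$$
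\end{itemize}
Fix finitely many cones $\Gamma_n$, say $m$, that cover $\R^3$.

Assume first that $W_2\mu<\infty$, $\mu$-almost everywhere. Then $\mu$ is an increasing limit of finite measures for which $W_2$ is bounded, while $\cK_r(\mu)=\infty$ for all $r>0$ by \eqref{eq:K}. We argue by induction on $k\geq1$, with $s_0:=1$. Pick $r_k>0$ such that $r_k^{1/4}k!\leq2^{-k}\min_{j<k}s_j^2$. By monotone convergence, there is a finite measure $\mu'\leq2^{-k}\mu$ with $\cK_{r_k}(\mu')=k!$. We can then choose $x_k$, one of the $m$ cones and a small $s_k$ so that the restriction $\mu_k$ of $\mu'$ to $B(x_k,r_k)\cap(x_k+\Gamma_n)$ satisfies $P_k\geq k!/(2m)$. We have, for all $x$,
$$\mu_k(\R^3)\leq r_k^2\,k!,\qquad\int\frac{d\mu_k(y)}{|x-y|^2}\leq2\,k!,\qquad\int\frac{d\mu_k(y)}{|x-y|^{7/4}}\leq2r_k^{1/4}k!.$$
Hence $\rho_0:=\sum_k\mu_k$ has a bounded potential $W_{7/4}\rho_0$, and $Q_k\leq2\sum_{j<k}j!+1$. One of the cones occurs infinitely often, and (B) holds along the corresponding subsequence.

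Otherwise, let $\mu'\neq0$ be the restriction of $\mu$ to a bounded part of $\{W_2\mu=\infty\}$. If $\mu'$ satisfies (A), we are done. If not, the boundedness principle gives $0\neq\mu''\leq\mu'$ with $W_{7/4}\mu''$ bounded. No measure $0\neq\wt\mu\leq\mu''$ has $W_2\wt\mu$ bounded, because this function has bounded support and $\int W_2\wt\mu\,d\mu=\int W_2\mu\,d\wt\mu=\infty$. By the boundedness principle again, $W_2\mu''(x_0)=\infty$ at some point $x_0$. This remains true for the restriction $\rho_0$ of $\mu''$ to one of the cones $x_0+\Gamma_n$. As $\rho_0$ has no atom, (B) holds with $x_k=x_0$, $\mu_k=\rho_0$ and $s_k=1/k$.

Both properties are preserved under multiplication by $a>0$, so we take $a=1$. In case (A), $n$ is arbitrary. From now on, we assume that there is a solution on $[0,T]$ with data $(\rho_0,Vn,0)$.

\subsubsection*{Step 2: Testing the equation along a trajectory}

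Fix $x_0\in\R^3$ and set $(\wt w,\wt u)(t,z):=(w,u)(t,X_t(x_0)+z)$. Let $\zeta\in C_c^\infty(0,T)$, and let $\phi$ be a divergence-free field belonging to all Sobolev spaces. As the mass is finite, the equation for $u$ gives
\begin{equation}\label{eq:test}
\begin{aligned}
\cI(\phi)&:=\iint\zeta(t)\,G(t,y)\cdot\phi\bigl(X_t(y)-X_t(x_0)\bigr)\,d\rho_0(y)\,dt\\
&=-\iint\wt u\cdot\Bigl(\zeta'\phi+\zeta\,(\wt u-\wt w(t,0))\cdot\nabla\phi+\zeta\Delta\phi\Bigr)dz\,dt.
\end{aligned}
\end{equation}
The equation for $w$ reads $\wt u=\wt w_t+\wt w+(\wt w-\wt w(t,0))\cdot\nabla\wt w$, and $|\wt w-\wt w(t,0)|\leq C\min(|z|,1)$. Hence, for any integrable function $k$ with zero mean,
\begin{equation}\label{eq:mean}
\Bigl|\iint\zeta(t)\,\wt u(t,z)\,k(z)\,dz\,dt\Bigr|\leq C_\zeta\int\min(|z|,1)|k(z)|\,dz,
\end{equation}
uniformly in $x_0$. For $s\in(0,1]$, we write $R_s:=(s^2+|z|^2)^{1/2}$.

\subsubsection*{Step 3: Case {\rm(A)}}

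Let $x_0$ satisfy $W_{7/4}\rho_0(x_0)=\infty$. For $e\in\R^3$, we take
$$\phi={\rm curl}\,(R_s^{-7/4}\,e\times z)=M_se\with M_s:=R_s^{-7/4}\Bigl(2I-\frac74\,\frac{|z|^2I-z\otimes z}{R_s^2}\Bigr).$$
We have $\frac14R_s^{-7/4}I\leq M_s\leq2R_s^{-7/4}I$ and $|\nabla^jM_s|\leq C|z|^{-7/4-j}$. So $M_s$ and $\nabla M_s$ are bounded in $L^1+L^2$, and \eqref{eq:mean} applies to $\Delta M_s$ with a uniform bound. By \eqref{eq:test}, $\cI(M_se)$ stays bounded as $s\to0$.

On the other hand, $m_s:=\int R_s^{-7/4}(y-x_0)\,d\rho_0(y)\to\infty$, and the probability measures $m_s^{-1}R_s^{-7/4}(\cdot-x_0)\rho_0$ converge to $\delta_{x_0}$. As $X_t$ is bi-Lipschitz, the symmetric matrices
$$\overline M_s(t):=m_s^{-1}\int M_s\bigl(X_t(y)-X_t(x_0)\bigr)\,d\rho_0(y)$$
satisfy $C^{-1}I\leq\overline M_s\leq CI$. Divide $\cI(M_se)$ by $m_s$. Since $G(t,\cdot)$ is continuous and $\|G\|_{L^\infty}\in L^2(0,T)$, we find that $\overline M_sG(\cdot,x_0)\rightharpoonup0$ in $L^2(0,T)$. Pairing with $G(\cdot,x_0)$ gives $G(\cdot,x_0)=0$.

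This holds for $\rho_0$-almost every $x_0$, so the drag force vanishes. The energy identity for $u$ gives $u=0$. But then $G=e^{-t}Vn\neq0$, a contradiction.

\subsubsection*{Step 4: Case {\rm(B)}}

The potential $\int|x-y|^{-7/4}d\rho(t,y)$ is bounded on $[0,T]\times\R^3$. By \eqref{eq:oseen} and interpolation, we have for $\sigma\leq1$,
\begin{gather*}
\|e^{\sigma\Delta}\cP(\rho g)\|_{L^\infty}\leq C\sigma^{-5/8}\|g\|_{L^\infty},\qquad
\|e^{\sigma\Delta}\cP(\rho g)\|_{C^{1/4}}\leq C\sigma^{-3/4}\|g\|_{L^\infty},\\
\|e^{\sigma\Delta}\cP\div f\|_{C^{1/4}}\leq C\sigma^{-5/8}\|f\|_{L^\infty}.
\end{gather*}
Duhamel's formula is valid because the mass is finite. Since $\sigma^{-5/8}\in L^{3/2}(0,1)$, the first bound gives $\Phi\in L^6(0,T;L^\infty)$. After reducing $T$, Lemma \ref{lem:neumann} gives $u\in L^6(0,T;L^\infty)$. The other two bounds and H\"older's inequality then show that $\|u(t)\|_{C^{1/4}}\to0$ as $t\to0$. Reducing $T$ again, we can make $|G-Vn|$ and $|\nabla X_t-I|$ as small as we wish on $[0,T]\times\R^3$. We then fix $\zeta\geq0$ with integral $1$.

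Our test field is a derivative of the regularized Stokeslet of \cite{CFM}:
$$\phi_s:=-\partial_n\bigl(n\Delta R_s-\nabla\partial_nR_s\bigr),\qquad\partial_n:=n\cdot\nabla.$$
It is divergence-free, and direct computation gives
\begin{gather*}
|\phi_s|\leq C|z|R_s^{-3},\qquad|\nabla\phi_s|\leq CR_s^{-3},\qquad\Delta\phi_s=15s^4\partial_n(R_s^{-7})\,n+\nabla\partial_n^2\Delta R_s,\\
n\cdot\phi_s=\frac{(z\cdot n)\bigl(3(z\cdot n)^2-|z|^2+2s^2\bigr)}{R_s^5}\geq\frac{2|z|}{9R_s^3}\quad\hbox{if }\ z\cdot n\geq\frac23|z|.
\end{gather*}
Each of the three terms on the right of \eqref{eq:test} is bounded uniformly in $s$ and $x_0$. For the first one, $\phi_s$ is bounded in $L^1+L^2$. For the second one, $\wt u\otimes(\wt u-\wt w(t,0))$ is bounded in $C^{1/4}\cap L^2$, and $\int_{B(0,1)}\nabla\phi_s\,dz$ is bounded by the divergence theorem. In the third one, the gradient does not contribute, and \eqref{eq:mean} applies to $k=15s^4\partial_n(R_s^{-7})$, for which $\int|z||k|\,dz$ does not depend on $s$.

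Now take $x_0=x_k$ and $s=s_k$. If $y\in x_k+\Gamma_n$, then $z=X_t(y)-X_t(x_k)$ satisfies $z\cdot n\geq\frac23|z|$. Therefore $\cI(\phi_{s_k})\geq cP_k-CQ_k$ for some $c>0$, and this tends to infinity. This contradiction proves Theorem \ref{thm:nec}(i).\qed

\subsection{The condition on the fluid velocity}

We prove Theorem \ref{thm:nec}(ii). We may assume that $T$ is small. The field $v:=u-\bar u$ satisfies $v=\Phi+\cB f$ with $f:=u\otimes v+v\otimes\bar u$. By \eqref{eq:log} with $R=e$,
$$\|\Phi(t)\|_{L^\infty}\leq C+C\int_0^t(t-s)^{-1/2}\|G(s)\|_{L^\infty}\,ds.$$
So $\Phi\in L^6(0,T;L^\infty)$, and the same holds for $v$ by Lemma \ref{lem:neumann}. Using \eqref{eq:ubar1} and H\"older's inequality in Duhamel's formula, we get $\|\Phi\|_{L^\infty}\leq C$ and $\|v\|_{L^\infty}\leq Ct^{-1/6}$. Thus $|G|\leq Ct^{-1/2}$, and Lemma \ref{lem:drag} with $\ell=1$ gives $\|\nabla\Phi\|_{L^\infty}\leq Ct^{-1/2}$.

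The operator $e^{\sigma\Delta}\cP\div$ has norm at most $C\sigma^{-3/4}$ from $L^\infty$ to $\dot C^{1/2}$, and from $\dot C^{1/2}$ to $\dot W^{1,\infty}$. We therefore obtain successively
$$\|f\|_{L^\infty}\leq Ct^{-2/3},\quad\|v\|_{\dot C^{1/2}}\leq Ct^{-5/12},\quad\|f\|_{\dot C^{1/2}}\leq Ct^{-11/12},\quad\|\nabla v\|_{L^\infty}\leq Ct^{-2/3}.$$
With \eqref{eq:ubar2}, this shows that $\nabla(u-u_L)\in L^1(0,T;L^\infty)$, where $u_L:=e^{t\Delta}u_0$.

By \eqref{eq:ODE}, the map $y\mapsto\int_0^Tu(s,X_s(y))\,ds=X'_T(y)+X_T(y)-w_0(y)-y$ is Lipschitz. Hence so is $\int_0^Tu_L(s,X_s)\,ds$. Since $|X_s(y)-y|+|\nabla X_s-I|\leq Cs$ and $u_L$ satisfies \eqref{eq:ubar1}, the gradient of $u_L(s,X_s)-u_L(s,\cdot)$ is $O(s^{-1/2})$. It follows that $H_T$ is Lipschitz. Finally, \eqref{eq:H} gives $\psi=H_T-(1-\Delta)^{-1}H_T+e^{T\Delta}\psi$, so that $\nabla\psi\in L^\infty$.\qed

\subsection{Blow-up at the energy threshold}

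We prove Theorem \ref{thm:Lp}(ii). Fix a nonnegative $\varrho\in C_c^\infty$ of mass one, even in $x_1$ and in $x_2$, and supported in $\Gamma_{e_3}\cap\{1\leq|x|\leq2\}$. Then
$$\kappa_0:=\int\partial_3\cU_{33}(-y)\varrho(y)\,dy=\frac1{8\pi}\int\frac{y_3(3y_3^2-|y|^2)}{|y|^5}\varrho(y)\,dy>0.$$
Fix also a radial $\chi\in C_c^\infty(\R^3;[0,1])$, equal to $1$ on $B(0,2)$, with $|\nabla\chi|\leq1/2$. We claim that there is an absolute constant $K$ such that, for all $V\in(0,1]$ and $a\in(0,1/K]$, the data
$$\rho_0=ar^{-2}\varrho(\cdot/r),\qquad w_0=V\chi e_3,\qquad u_0=0,\qquad\hbox{where }\ r:=aV/K,$$
have no solution on $[0,2]$.

The theorem follows from this claim. Indeed, $\|\rho_0\|_{L^p}=R$ if $r=(K\|\varrho\|_{L^p}/(RV))^{p/(p-3)}$, and then
$$a=C\bigl(R^{\frac p{2p-3}}V\bigr)^{-\frac{2p-3}{p-3}}\andf E(0)=\frac12Kr^2V=CR^{-\frac{2p}{p-3}}V^{-\frac{p+3}{p-3}}.$$
If $R^{p/(2p-3)}V$ is large enough, then $a\leq1/K$, and the second power in \eqref{eq:smallLp} dominates the first.

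To prove the claim, assume that there is a solution on $[0,2]$. By Proposition \ref{p:uniq} and \eqref{eq:crit}, it is smooth. Set $T:=K^{-3/5}$, and note that $r\leq K^{-2}$. Below, $o(\cdot)$ refers to $K\to\infty$, uniformly in $a$ and $V$.

\subsubsection*{Step 1: Upper bounds}

We have $\int|x-y|^{-1-k}\rho_0(y)\,dy\leq Car^{-k}$ for $k=0,1$. As long as $t\leq T$, $|u|\leq V$ and $|J-I|\leq1/2$, we have $|w|\leq V$. So \eqref{eq:ker} gives $|\Phi|\leq CaV$ and $|\nabla\Phi|\leq CK$. Moreover, $|\nabla^k\cB(u\otimes u)|\leq C\sqrt T\sup|\nabla^ku|$ for $k=0,1$. Hence
$$|u|\leq CaV,\qquad|\nabla u|\leq CK,\qquad|J-I|\leq T+CKT^2=o(1).$$
By continuity, these bounds hold on $[0,T]$. On this interval we thus have $\nabla u=\nabla\Phi+o(K)$, and $G=Ve_3+o(V)$ on the support of $\rho_0$.

\subsubsection*{Step 2: The strain at the vertex}

For $s\leq t\leq T$, we have $X_t(0)-X_s(y)=-y+o(\sqrt{t-s}+|y|)$. By \eqref{eq:oseen},
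$$\nabla\cO\bigl(t-s,X_t(0)-X_s(y)\bigr)=\nabla\cO(t-s,-y)+o\bigl((\sqrt{t-s}+|y|)^{-4}\bigr).$$
For $t\geq r$, we also have $\int_t^\infty|\nabla\cO(\sigma,-y)|\,d\sigma\leq C/r=o(r^{-2})$. Therefore, for $t\in[r,T]$,
\begin{equation}\label{eq:strain}
\partial_3u_3(t,X_t(0))=V\int\partial_3\cU_{33}(-y)\rho_0(y)\,dy+o(K)=(\kappa_0+o(1))K.
\end{equation}

\subsubsection*{Step 3: Focusing}

We conclude with a Riccati argument, as in the spectral dynamics of Liu and Tadmor \cite{LT}. By uniqueness, the solution is invariant under the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$. So $X_t(0)$ stays on the third axis, and $\nabla u$, $J$ and $M:=\nabla w=J'J^{-1}$ are diagonal along this trajectory. As $J'(0,0)=0$, \eqref{eq:ODE} and \eqref{eq:strain} give $M_{33}(t)=(\kappa_0+o(1))Kt$ on $[T/2,T]$.

Since $\div u=0$, the trace $\vartheta$ of $M$ satisfies
$$\vartheta'+\vartheta=-\sum_iM_{ii}^2,\qquad\vartheta(0)=0.$$
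Hence $\vartheta(T)\leq-cK^2T^3=-cK^{1/5}$ for some absolute $c>0$, which is less than $-6$ if $K$ is large. From then on, $\vartheta'\leq-\vartheta-\vartheta^2/3\leq-\vartheta^2/6$. So $\vartheta$ becomes infinite before time $T+1<2$, a contradiction.\qed

\end{document}
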